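# Keller's cube-tiling conjecture fails by exactly two dimensions in $\mathbb R^9$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller's conjecture asserts that every tiling of $\mathbb R^n$ by unit cubes contains two cubes with a common facet. Lagarias and Shor disproved it for $n\ge 10$, and Mackey for $n\ge 8$. We construct a tiling of $\mathbb R^9$ in which no two cubes have a common face of dimension greater than $6$, and we prove that $6$ is best possible. We also show that the largest part of a facet shared by two cubes of a tiling can be exponentially small in $n$, but no smaller.

## 1. Introduction

Minkowski conjectured, and Hajós [4] proved, that every lattice tiling of $\mathbb R^n$ by unit cubes contains two cubes with a common facet. Keller [5] proposed that the lattice hypothesis is unnecessary, and Perron [12] confirmed this for $n\le 6$. Building on work of Corrádi and Szabó [2], Lagarias and Shor [8] found a counterexample in $\mathbb R^{10}$. Mackey [11] found one in $\mathbb R^8$, and Brakensiek, Heule, Mackey and Narváez [1] showed by computer that there is none in $\mathbb R^7$.

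It remains to find out how badly the conjecture fails. Lagarias and Shor asked for the largest integer $K_n$ such that every cube tiling of $\mathbb R^n$ has a common face of dimension at least $K_n$. The results above say that $K_n=n-1$ exactly when $n\le 7$. Lagarias and Shor announced in [8] that $K_{10}\le 7$, and proved in [9] that $K_n\le n-\frac13\sqrt n$. In the other direction, Kisielewicz and Przesławski [7] showed that every cube of a tiling shares a face of odd codimension with another cube, with no bound on that codimension. To our knowledge, no value of $K_n$ with $n\ge 8$ has been determined.

We show that $K_9=6$. The upper bound is an explicit tiling, which avoids common faces of codimension two in one dimension fewer than the example announced in [8]. The lower bound comes from a linear algebra argument valid in all dimensions. We then consider a second measure of failure, the largest $(n-1)$-dimensional volume in which two cubes meet, and show that its extremal value is $2^{-\Theta(n)}$.

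## 2. Main results

All tilings are by translates of the unit cube.

**Theorem A.** *There is a tiling of $\mathbb R^9$ such that*

1. *all centers lie in $\frac12\mathbb Z^8\times\frac13\mathbb Z$;*
2. *the tiling is invariant under $2\mathbb Z^9$;*
3. *no two cubes have a common face of dimension $7$ or $8$.*

**Theorem B.** *For $n\ge 2$, every tiling of $\mathbb R^n$ contains two cubes whose intersection is a common face of odd codimension at most $n/2$.*

For $n=9$ this codimension is $1$ or $3$, so the two theorems give $K_9=6$.

Call the $(n-1)$-dimensional volume of the intersection of two distinct cubes their *contact*. Keller's conjecture asserts that some contact equals $1$.

**Theorem C.** *For every $n\ge 8$ there is a $2\mathbb Z^n$-periodic tiling of $\mathbb R^n$, with centers in $\frac12\mathbb Z^n$, in which every contact is at most $2^{-\lfloor n/8\rfloor}$. On the other hand, every cube in every tiling of $\mathbb R^n$ has contact at least $2^{-(n-1)/2}$ with some other cube.*

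We first recall the standard description of periodic tilings by codes [2, 9, 6]. Double all lengths, and call a point of the torus $(\mathbb R/4\mathbb Z)^n$ a *word*. Two words are *opposed* in a coordinate if they differ there by $2$. A *code* is a set of words, any two of which are opposed in some coordinate. Equivalently, the cubes of side $2$ centered at its words have disjoint interiors. A code with $2^n$ words is *complete*. Its cubes tile the torus, and so give a $2\mathbb Z^n$-periodic tiling by unit cubes. We write $V\sim W$ if the cubes of two codes have the same union.

If $v\equiv w\pmod 2$, let $d(v,w)$ be the number of coordinates in which $v$ and $w$ differ. Otherwise put $d(v,w)=\infty$. Two unit cubes intersect in a common face of codimension $k$ exactly when their centers differ by a vector in $\{0,\pm1\}^n$ with $k$ nonzero entries. In a tiling given by a code, their words then satisfy $d(v,w)=k$.

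For general tilings we use the following theorem of Keller [5]; a proof is in [10, Theorem 1].

**(K)** *Any two distinct centers of a tiling differ by a nonzero integer in some coordinate.*

**Proof of Theorem A.** We use the seven codes of length $4$ in Table 1.

*Table 1. The four-dimensional blocks.*

| $Z_0$ | $Z_1$ | $Z_2$ | $Z_3$ | $P_0$ | $P_1$ | $P_3$ |
|---|---|---|---|---|---|---|
| 0211 | 0213 | 2213 | 2211 | 0000, 2220 | 3013, 1233 | 1011, 3231 |
| 1132 | 3132 | 3130 | 1130 | 0012, 0230 | 3111, 3333 | 1113, 1331 |
| 2303 | 2301 | 0301 | 0303 | 0332, 2112 | 3321, 1101 | 1323, 3103 |
| 3020 | 1020 | 1022 | 3022 | 2100, 2322 | 1003, 1221 | 3001, 3223 |

Put
$$X=P_0\cup Z_1,\qquad X^*=P_3\cup Z_3,\qquad Y=P_0\cup Z_0,\qquad Y^*=P_1\cup Z_2 .$$
The sets $X$, $X^*$, $Z_0$ are the blocks $S_0$, $S_0'$, $S_2$ of [8, Table 2], which were derived from [2]. As shown there, and as can be checked directly, both
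$$T=X\cup Z_0=Y\cup Z_1\qquad\text{and}\qquad X^*\cup Z_0$$
are complete codes. Adding $2002$ to the second gives the complete code $Y^*\cup Z_1$. Hence
$$X\sim X^*,\qquad Y\sim Y^*. \tag{1}$$

The following distances can be read from the table.

* (i) Words of $Z_i$ and $Z_j$ are at finite distance only if they are in the same row. Their distance is then the distance from $i$ to $j$ on the cycle $\mathbb Z/4\mathbb Z$.
* (ii) Distinct words of the same $P_i$ are at distance $3$ or $\infty$.
* (iii) A word of any $P_i$ and a word of any $Z_j$ are at infinite distance. So are a word of $P_0$ and a word of $P_1\cup P_3$.

Writing Cartesian products by juxtaposition, define six sets of words of length $8$:
$$
\begin{aligned}
V_{00}&=P_0P_0\cup X^*Z_0\cup Z_1X^*, &\qquad V_{01}&=X^*Y^*\cup Z_1Z_1,\\
V_{10}&=Y^*Z_1, & V_{11}&=YZ_1,\\
V_{20}&=Z_0Y^*, & V_{21}&=Z_0Y.
\end{aligned}
$$
The complete code $TT$ is the disjoint union of $YZ_1$, $Z_0Y$ and a third part, which can be grouped in two ways:
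$$P_0P_0\cup XZ_0\cup Z_1X=XY\cup Z_1Z_1 . \tag{2}$$
Applying (1) to the left side of (2) gives $V_{00}$, and applying it to the right side gives $V_{01}$. Thus each $V_{ke}$ is a code, $V_{k0}\sim V_{k1}$, and the three regions obtained for $k=0,1,2$ tile the $8$-dimensional torus. Therefore
$$V=\bigcup_{k=0}^{2}\ \bigcup_{e=0}^{1}\ V_{ke}\times\Big\{\frac{2k}{3}+2e\Big\}$$
is a complete code of length $9$. Its tiling has properties 1 and 2.

Words with different $k$ are at infinite distance. So property 3 follows from the next claim.

*Claim.* Distinct words of the same $V_{ke}$ are at distance at least $3$. A word of $V_{k0}$ and a word of $V_{k1}$ are at distance at least $2$.

To see this, expand the six codes as in Table 2.

*Table 2. The codes $V_{ke}$, sorted by shape.*

| | $PP$ | $PZ$ | $ZP$ | $ZZ$ |
|---|---|---|---|---|
| $V_{00}$ | $P_0P_0$ | $P_3Z_0$ | $Z_1P_3$ | $Z_3Z_0,\ Z_1Z_3$ |
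| $V_{01}$ | $P_3P_1$ | $P_3Z_2$ | $Z_3P_1$ | $Z_3Z_2,\ Z_1Z_1$ |
| $V_{10}$ | | $P_1Z_1$ | | $Z_2Z_1$ |
| $V_{11}$ | | $P_0Z_1$ | | $Z_0Z_1$ |
| $V_{20}$ | | | $Z_0P_1$ | $Z_0Z_2$ |
| $V_{21}$ | | | $Z_0P_0$ | $Z_0Z_0$ |

By (iii), words in different columns are at infinite distance. By (i) and (ii), distinct words in a single product are at distance at least $3$. Only two entries of the table contain two products, and in each of them (i) puts the two products at distance $2+1=3$. This proves the first assertion.

Now compare $V_{00}$ with $V_{01}$. In column $PP$ all distances are infinite. In columns $PZ$ and $ZP$ the $Z$-factors alone contribute at least $2$. In column $ZZ$ the four comparisons give $2,3,3,2$. For $k=1,2$, the products involving $P_0$ and $P_1$ are at infinite distance, and the other two products are at distance $2$. This proves the claim. $\square$

**Proof of Theorem B.** Choose $x$ so that each of the $2^n$ points of $x+\{0,1\}^n$ is interior to a cube of the tiling. These cubes are distinct, and their centers differ by less than $2$ in every coordinate. By (K), the doubled centers, taken modulo $4$, form a complete code $V$. If two of its words are at finite distance $k$, the corresponding cubes intersect in a common face of codimension $k$. So we must find $v,w\in V$ with $d(v,w)$ odd and at most $n/2$. We may assume that no two words are at distance $1$.

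We represent $V$ by an orthogonal basis of product vectors, a correspondence known in quantum information theory [3]. We do this over a field of rational functions and then pass to leading terms, as in Springer's theory of quadratic forms over valued fields [13].

Write $a'=a+2$. For each $i$, let $\Sigma_i\subset\mathbb R/4\mathbb Z$ be a finite set that is closed under $a\mapsto a'$ and contains the $i$th coordinates of all words. For each $i$ and each pair $\{a,a'\}\subset\Sigma_i$, take an independent indeterminate $y_{i,a}=y_{i,a'}$. Put $z_{i,a}=y_{i,a}^2$ for $a\in[0,2)$, and $z_{i,a'}=-z_{i,a}$. Let $F$ be the field generated over $\mathbb R$ by the $z_{i,a}$.

Give $F^2$ the nondegenerate symmetric form $\langle(p,q),(r,s)\rangle=ps+qr$, and give its tensor powers the product form. For $J\subset\{1,\dots,n\}$ put
$$u_v^J=\bigotimes_{i\notin J}(1,z_{i,v_i}),\qquad\text{so that}\qquad \langle u_v^J,u_w^J\rangle=\prod_{i\notin J}(z_{i,v_i}+z_{i,w_i}).$$
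This product vanishes exactly when $v$ and $w$ are opposed outside $J$. In particular, no $u_v^J$ is isotropic.

A *transversal* of $\Sigma_i$ is a subset containing exactly one element of each pair. Choose a transversal $A_i$ for each $i\in J$. Then
$$\{u_v^J:\ v_i\in A_i\text{ for all }i\in J\}\quad\text{is an orthogonal basis.} \tag{3}$$
Indeed, these vectors are orthogonal and nonisotropic, so there are at most $2^{n-|J|}$ of them. The $2^{|J|}$ ways of replacing some of the $A_i$ by their complements partition $V$, so equality holds each time.

Let $m_v=\prod_i y_{i,v_i}$. Then $\langle u_v^\emptyset,u_v^\emptyset\rangle=2^n\chi(v)m_v^2$, where $\chi(v)=\pm1$. We have $m_v=m_w$ exactly when $d(v,w)<\infty$, and then $\chi(v)\chi(w)=(-1)^{d(v,w)}$. We call the sets on which $m_v$ takes a given value the *classes* of $V$.

For each coordinate $j$, consider the space of linear relations
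$$R_j=\Big\{c\in F^V:\ \sum_v c_vu_v^{\{j\}}=0\Big\}.$$
It has dimension at least $2^{n-1}$. For $c\in R_j$, the tensor $\sum_v c_vu_v^\emptyset$ has the isotropic vector $(0,1)$ as its $j$th factor. Consequently
$$\sum_v\chi(v)\,m_v^2\,c_v\tilde c_v=0\qquad(c,\tilde c\in R_j). \tag{4}$$
For $U\subset V$ we regard $F^U$ as a subspace of $F^V$. Put
$$\nu_{jl}=\sum_{b\in\Sigma_l}\dim\big(R_j\cap F^{\{v:\,v_l=b\}}\big).$$

*Claim 1.* If $j\ne l$, then $\nu_{jl}+\nu_{lj}\ge 2^{n-1}$.

Let $H_{ab}$ be the span of the vectors $u_v^{\{j,l\}}$ with $v_j=a$ and $v_l=b$. By (3) these vectors are independent, so $\sum_{a,b}\dim H_{ab}=2^n$. Fix $a$ and $b$, and choose transversals $A\ni a$ of $\Sigma_j$ and $B\ni b$ of $\Sigma_l$. Replacing $a$ by $a'$, or $b$ by $b'$, changes only part of the basis (3). The span of that part is the orthogonal complement of the rest, so
$$W:=\bigoplus_{s\in B}H_{as}=\bigoplus_{s\in B}H_{a's},\qquad\qquad \bigoplus_{r\in A}H_{rb}=\bigoplus_{r\in A}H_{rb'} . \tag{5}$$
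All four sums are orthogonal sums of nondegenerate spaces. Put
$$N_0=\sum_{s\in B\setminus\{b\}}H_{as},\qquad N=N_0+\sum_{s\in B\setminus\{b\}}H_{a's}.$$
The orthogonal complement of $N$ in $W$ is $H_{ab}\cap H_{a'b}$. Also $N=(N\cap H_{ab})\oplus N_0$, because $W=H_{ab}\oplus N_0$. Hence
$$\dim(H_{ab}\cap H_{a'b})+\dim(N\cap H_{ab})=\dim W-\dim N_0=\dim H_{ab}.$$
For $r\in A\setminus\{a\}$, the space $N$ is orthogonal to $H_{rb'}$, since the words involved are distinct and are opposed neither at $j$ nor at $l$. The second identity in (5) now gives $N\cap H_{ab}\subset H_{ab'}$. Thus
$$\dim(H_{ab}\cap H_{a'b})+\dim(H_{ab}\cap H_{ab'})\ge\dim H_{ab}. \tag{6}$$

A vector of $H_{ab}\cap H_{a'b}$ has an expansion in the basis of each space. The difference of the two expansions is an element of $R_j$ supported on the words with $v_j\in\{a,a'\}$ and $v_l=b$. This map is injective, and different pairs $\{a,a'\}$ give disjoint supports. So the first term of (6), summed over all $a$ and $b$, is at most $2\nu_{jl}$. Likewise the second sums to at most $2\nu_{lj}$. This proves Claim 1.

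Next we pass to real coefficients. Order the Laurent monomials in the $y_{i,a}$ lexicographically. The leading term of a nonzero rational function is the quotient of the leading terms of its numerator and denominator. For $0\ne c\in F^V$, let $\lambda(c)$ be the largest leading monomial among the nonzero $m_vc_v$. Define $c^0\in\mathbb R^V$ by letting $c_v^0$ be the leading coefficient of $m_vc_v$ if its leading monomial is $\lambda(c)$, and $0$ otherwise.

The leading monomial of a nonzero element of $F$ is a square, and each $m_v$ is squarefree. Therefore *$c^0$ is supported on a single class*.

For a subspace $S\subset F^V$, let $S^0$ be the real span of the vectors $c^0$ with $0\ne c\in S$. Then
$$\dim_{\mathbb R}S^0\ge\dim_F S. \tag{7}$$
To prove this by induction, choose $0\neq c\in S$ and $v$ with $c_v^0\ne0$. The subspace $S_1=\{\tilde c\in S:\tilde c_v=0\}$ has codimension one in $S$. Every vector of $S_1^0$ vanishes at $v$, so $c^0\notin S_1^0$, and (7) follows.

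Let $V^{\pm}=\{v:\chi(v)=\pm1\}$.

*Claim 2.* For each $j$ there are weights $\mu_j(v,w)\ge0$ on $V^+\times V^-$, of total $2^{n-1}$, which vanish unless $d(v,w)$ is finite and odd, and which satisfy
$$\sum_{v\in U\cap V^+}\ \sum_{w\in U\cap V^-}\mu_j(v,w)\ \ge\ \dim(R_j^0\cap\mathbb R^U)\qquad\text{for all }U\subset V. \tag{8}$$

Taking the coefficient of $\lambda(c)\lambda(\tilde c)$ in (4) shows that $R_j^0$ is totally isotropic for the real form $\sum_v\chi(v)\xi_v^2$. So its projections to $\mathbb R^{V^+}$ and $\mathbb R^{V^-}$ are injective, and the two projections of any of its vectors have equal length. By (7), its dimension is at least $2^{n-1}$. Hence $|V^+|=|V^-|=2^{n-1}$, and $R_j^0$ is the graph of an orthogonal map $O:\mathbb R^{V^+}\to\mathbb R^{V^-}$.

Since $R_j^0$ is spanned by vectors supported on single classes, $O_{wv}=0$ unless $v$ and $w$ are in the same class. In that case $d(v,w)$ is odd. Put $\mu_j(v,w)=O_{wv}^2$. The submatrix of $O$ with rows and columns in $U$ acts isometrically on a subspace of dimension $\dim(R_j^0\cap\mathbb R^U)$. The sum of the squares of its entries is at least that dimension, which proves Claim 2.

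*Claim 3.* For each $j$, some nonzero vector of $R_j^0$ is supported on words having the same $j$th coordinate.

Fix $v\in V$ and put $a=v_j$. By (3) with $J=\{j\}$, the vector $u_v^{\{j\}}$ lies in the span of the orthogonal vectors $u_w^{\{j\}}$ with $w_j=a'$. Expanding it gives $c\in R_j$ with
$$c_v=-1,\qquad c_w=\prod_{i\ne j}\frac{z_{i,v_i}+z_{i,w_i}}{2z_{i,w_i}}\quad\text{when }w_j=a',$$
and with all other entries zero. Choose $w\ne v$ with $c_w\ne0$. Then
$$\frac{m_wc_w}{m_v}=\pm\prod_{i\ne j}\frac{z_{i,v_i}+z_{i,w_i}}{2\,y_{i,v_i}\,y_{i,w_i}} .$$
A factor with $v_i=w_i$ equals $\pm1$. Every other factor has the form $\frac12(\pm y/\tilde y\pm\tilde y/y)$ for distinct indeterminates $y,\tilde y$, so its leading monomial exceeds $1$. There is at least one such factor, because $d(v,w)\ne1$. Thus $\lambda(c)>m_v$, and $c^0$ is supported on the words with $j$th coordinate $a'$. This proves Claim 3.

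We can now finish. For $l\ne j$, apply (7) to $S=R_j\cap F^U$ and use (8), with $U=\{v:v_l=b\}$. Summing over $b$ shows that the pairs with $v_l=w_l$ have total $\mu_j$-weight at least $\nu_{jl}$. By Claim 3 and (8), the pairs with $v_j=w_j$ have positive $\mu_j$-weight. Claim 1 therefore gives
$$\sum_j\sum_{v,w}\mu_j(v,w)\,\big|\{l:v_l=w_l\}\big|\ >\ \sum_{j\ne l}\nu_{jl}\ \ge\ \binom n2 2^{n-1}.$$
The total weight is $n2^{n-1}$. So some pair of positive weight agrees in more than $(n-1)/2$ coordinates, and hence in at least $n/2$. Its distance is odd and at most $n/2$. $\square$

**Proof of Theorem C.** The code
$$M=V_{00}\cup V_{10}\cup V_{20}$$
from the proof of Theorem A is complete, and it has no two words at distance $1$. Indeed, any two of its products in the same column of Table 2 have disjoint first factors and disjoint second factors. The existence of such a code is Mackey's theorem [11], and we claim no novelty for $M$.

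We apply block substitution, in the manner of [8], to $M$. Write $n=n_1+\dots+n_8$ with every $n_i\ge\lfloor n/8\rfloor$. In position $i$, replace the letter $p+2q$, where $p,q\in\{0,1\}$, by each of the $2^{n_i-1}$ blocks
$$(p+2\xi_1,\dots,p+2\xi_{n_i}),\qquad \xi\in\{0,1\}^{n_i},\qquad \xi_1+\dots+\xi_{n_i}\equiv q\pmod 2 .$$
Distinct blocks for the same letter are opposed in at least two coordinates. Blocks for opposed letters are opposed in at least one. We therefore obtain a code with $2^8\prod_i2^{n_i-1}=2^n$ words.

If two cubes of its tiling have positive contact, their words are opposed in exactly one coordinate. They must then come from distinct words $v,w\in M$ that are opposed in exactly one position. Since $d(v,w)\ne1$, the difference $v_i-w_i$ is odd for some $i$. The two unit cubes overlap in length $\frac12$ in each of the $n_i$ corresponding coordinates, so their contact is at most $2^{-n_i}$. This proves the first assertion.

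For the second, place the center of the given cube at the origin, and let $x$ be a uniformly random point of that cube. Let $t^j$ be the center of the cube containing $x+e_j$, where $e_j$ is the $j$th unit vector. Almost surely $0<t^j_j<2$, and $|t^j_l|<1$ for $l\ne j$. By (K), $t^j_j=1$.

For $j\ne l$, the centers $t^j$ and $t^l$ are distinct, and they differ by less than $1$ outside the coordinates $j$ and $l$. By (K) again, $t^j_l=0$ or $t^l_j=0$. Thus, writing $k_j(t)=|\{l\ne j:t_l\ne0\}|$, we have
$$\sum_j k_j(t^j)\le\binom n2 .$$
Fix $j$ with $\mathbb E\,k_j(t^j)\le(n-1)/2$.

Let $E$ be the finite set of centers $t$ with $t_j=1$ and $|t_l|<1$ for $l\ne j$. For $t\in E$, the probability that $t^j=t$ is the contact $\alpha(t)$ of that cube with the given one. For small $\varepsilon>0$, consider the $2^{n-1}$ points whose $j$th coordinate is $1$ and whose other coordinates are $\pm(\frac12-\varepsilon)$. The cube centered at $t\in E$ has $2^{n-1-k_j(t)}$ of them in its interior. Hence $\sum_{t\in E}2^{-k_j(t)}\le1$. As in the usual deduction of the entropy bound from Kraft's inequality, concavity gives
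$$\mathbb E\log_2\frac{2^{-k_j(t^j)}}{\alpha(t^j)}\ \le\ \log_2\sum_{t\in E}2^{-k_j(t)}\ \le\ 0 .$$
So $\mathbb E\log_2\alpha(t^j)\ge-(n-1)/2$, and some contact is at least $2^{-(n-1)/2}$. $\square$

## 3. Discussion

Stacking copies of the tiling of Theorem A, with a generic translation between consecutive layers, gives $K_n\le n-3$ for all $n\ge9$. By [1], the least dimension in which common faces of codimension two can be avoided is therefore $8$ or $9$. Theorem B and Mackey's example give $K_8\in\{5,6\}$, and we have not been able to decide between these values. The code $M$ does not settle the question, since $Z_3Z_0$ and $Z_2Z_1$ contain words at distance $2$. The ninth coordinate in Theorem A serves to separate such pairs.

Theorem B gives $K_n\ge n/2$ for all $n\geq 2$, and it reproves Keller's conjecture for $n\le5$. We do not know whether $K_n/n$ tends to $\frac12$.

Theorem C determines the smallest possible maximum contact only up to the constant in the exponent, which lies between $\frac18$ and $\frac12$. For $n>8$ its tilings have common faces of codimension two. It would be interesting to know whether one tiling can have both exponentially small contacts and no common face of dimension above $(1-c)n$, for a fixed $c>0$.
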